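\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PR}{\mathrm{PR}}
\begin{document}
\title{Large independent sets in planar graphs\\ without adjacent triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
It is conjectured that every $n$-vertex planar graph without $4$-cycles has an independent set of size at least $5n/16$. The best previous bound was $30n/119$, only slightly more than the $n/4$ given by the Four Colour Theorem. We prove the bound $3n/10$; the conjecture itself remains open. For the wider class of planar graphs in which no two triangles share an edge, we prove the bound $4n/15$ and construct graphs whose independence ratio tends to $3/10$. The lower bounds follow from a sharp inequality between the independence number and the size of a cover of the edges by triangles and single edges. We derive consequences for planar Ramsey numbers and for finding independent sets larger than $n/4$.
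\end{abstract}

How large an independent set must a planar graph have if its triangles are not allowed to share edges? Let $|G|$ denote the number of vertices of a graph $G$, and let $\alpha(G)$ denote its independence number. The Four Colour Theorem gives $\alpha(G)\ge |G|/4$ for every planar graph, with equality for $K_4$. If triangles are excluded altogether, then Gr\"otzsch's theorem~\cite{grotzsch} gives $\alpha(G)\ge |G|/3$, and Steinberg and Tovey~\cite{sttov} determined the exact bound $(|G|+1)/3$.

Much less is known between these two extremes. We say that two triangles are \emph{adjacent} if they share an edge. The simplest way to exclude adjacent triangles is to forbid $4$-cycles (not necessarily induced). The following conjecture concerns this case. It was posed in terms of planar Ramsey numbers; see Zhou~\cite{zhou} for the equivalence of the two forms.

\begin{conjecture}[Sun et al.~\cite{sunc4}]\label{conj-main}
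Every planar graph $G$ without $4$-cycles satisfies $\alpha(G)\ge 5|G|/16$.
\end{conjecture}

The bound would be tight, as there is such a graph with $16$ vertices and independence number $5$; see~\cite{kelly}. The conjecture is known to hold when $\alpha(G)\le 7$~\cite{chen}. Zhou~\cite{zhou} recently proved it for claw-free graphs, where independent sets correspond to matchings. In general, the best bound so far is the following one.

\begin{theorem}[Kelly et al.~\cite{kelly}]\label{thm-kelly}
If $G$ is a planar graph in which no triangle shares an edge with a $4$-cycle, then $\alpha(G)\ge 30|G|/119$.
\end{theorem}

Kelly et al.\ also obtained the bound $9|G|/34$ for planar graphs without adjacent triangles in which no triangle shares an edge with a $5$-cycle. Planar graphs with neither $4$-cycles nor $5$-cycles, the subject of Steinberg's disproved $3$-colouring conjecture~\cite{cohen}, have been studied by means of fractional colourings. These give the bounds $3|G|/11$~\cite{dvhu} and $2|G|/7$ (see~\cite{xuzhu}). Our main result improves on all of these general bounds.

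\begin{theorem}\label{thm-main}
Let $G$ be a non-null planar graph.
\begin{itemize}
\item[(a)] If $G$ has no adjacent triangles, then $\alpha(G)>4|G|/15$.
\item[(b)] If $G$ has no $4$-cycles, then $\alpha(G)>3|G|/10$.
\item[(c)] If $G$ has no $4$-cycles and no $5$-cycles, then $\alpha(G)>8|G|/25$.
\end{itemize}
\end{theorem}

We stress that part (b) falls short of Conjecture~\ref{conj-main}. It raises the known ratio from $30/119\approx 0.252$ to $0.3$, while the conjectured value is $0.3125$. The proof uses neither the Four Colour Theorem nor a computer.

The \emph{planar Ramsey number} $\PR(F,K_\ell)$ is the least $n$ such that every planar graph with $n$ vertices contains $F$ as a subgraph or has an independent set of size $\ell$. Conjecture~\ref{conj-main} says that the lower bound in the next corollary, which comes from disjoint unions of triangles and of the $16$-vertex example, is exact.

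\begin{corollary}
For every integer $\ell\ge 2$,
$$\Bigl\lfloor\frac{16(\ell-1)}{5}\Bigr\rfloor+1\le \PR(C_4,K_\ell)\le\Bigl\lceil\frac{10(\ell-1)}{3}\Bigr\rceil.$$
\end{corollary}

The two bounds differ by at most one for $\ell\le 13$. They coincide for $\ell=6$ and $\ell=7$, which gives another proof of the known values $17$ and $20$.

For graphs without adjacent triangles, Sun et al.~\cite{sunk4} proved that $\PR(K_4-e,K_5)=14$, and thus the ratio $\alpha(G)/|G|$ can be as small as $4/13$. By analogy with Conjecture~\ref{conj-main}, one might expect disjoint unions of the corresponding $13$-vertex graphs to be extremal. They are not.

\begin{lemma}\label{lemma-example}
For every integer $k\ge 1$, there exists a planar graph $G_k$ without adjacent triangles such that $|G_k|=10k+6$ and $\alpha(G_k)\le 3k+2$.
\end{lemma}
\begin{proof}
For $0\le i\le k$, let $D_i$ consist of triangles $a_ib_ic_i$ and $a'_ib'_ic'_i$ and edges $b_ib'_i$ and $c_ic'_i$. For $1\le i\le k$, let $F_i$ consist of a triangle $r_is_it_i$ and an edge $t_ix_i$. To obtain $G_k$, for $1\le i\le k$ join $x_i$ to $a_{i-1}$, $a'_{i-1}$, $a_i$ and $a'_i$, join $r_i$ to $c_{i-1}$ and $c'_{i-1}$, and join $s_i$ to $b_i$ and $b'_i$. The only new triangles are $r_ic_{i-1}c'_{i-1}$ and $s_ib_ib'_i$, so no two triangles are adjacent.

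Draw the prism $D_i+a_ia'_i$ and replace the edge $a_ia'_i$ by the paths $a_ix_ia'_i$ and $a_ix_{i+1}a'_i$, so that $a_ib_ib'_ia'_ix_i$ and $a_ic_ic'_ia'_ix_{i+1}$ bound faces. In the first face, add $s_i$ adjacent to $b_i$, $b'_i$ and $x_i$. In the second one, add $r_{i+1}$ adjacent to $c_i$, $c'_i$ and $x_{i+1}$. The graph $G_k$ is a subgraph of the graph obtained by gluing these plane graphs and the complete graphs on the sets $V(F_i)$ one after another along the edges $x_ir_i$ and $x_is_i$. Hence it is planar.

Let $I$ be an independent set in $G_k$, and call a pair $\{x_i,r_i\}$ or $\{x_i,s_i\}$ \emph{active} if it is contained in $I$. If $F_i$ contains $j$ active pairs, then $|I\cap V(F_i)|\le 1+j$. If $\{x_i,s_i\}$ is active, then $I\cap V(D_i)\subseteq\{c_i,c'_i\}$, and if $\{x_{i+1},r_{i+1}\}$ is active, then $I\cap V(D_i)\subseteq\{b_i,b'_i\}$. Thus, if $j$ of these two pairs are active, then $|I\cap V(D_i)|\le 2-j$. Summing gives $|I|\le k+2(k+1)$.
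\end{proof}

Already $G_3$ has ratio at most $11/36<4/13$. Together with Theorem~\ref{thm-main}, this gives the following.

\begin{corollary}
The infimum of $\alpha(G)/|G|$ over planar graphs without adjacent triangles is at least $4/15$ and at most $3/10$.
\end{corollary}

Theorem~\ref{thm-main} also has an algorithmic consequence. Deciding whether an $n$-vertex planar graph has an independent set of size at least $(n+a)/4$, with $a$ as the parameter, is a well-known problem on parameterization above a guarantee~\cite{gutin}. Dvo\v{r}\'ak and Mnich~\cite{dmnich} solved its analogue for triangle-free planar graphs. In the absence of adjacent triangles, the answer is positive whenever $n\ge 15a$. Smaller instances can be solved in time $2^{O(\sqrt{n})}$ by the algorithm of Lipton and Tarjan~\cite{lipton}.

\begin{corollary}
For $n$-vertex planar graphs $G$ without adjacent triangles, the problem of deciding whether $\alpha(G)\ge (n+a)/4$ has a kernel with at most $15a$ vertices, and it can be solved in time $O(n)+2^{O(\sqrt{a})}$.
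\end{corollary}

We obtain all three parts of Theorem~\ref{thm-main} from one inequality, which holds without any restriction on short cycles. A graph $G$ is \emph{indecomposable} if there is no partition of $V(G)$ into non-empty sets $X$ and $Y$ with $\alpha(G)=\alpha(G[X])+\alpha(G[Y])$. For example, every connected $\alpha$-critical graph is indecomposable.

\begin{theorem}\label{thm-indec}
Let $p\ge 2$ be an integer and let $G$ be an indecomposable planar graph. If $G$ has $t$ triangles and $s$ edges that together cover $E(G)$, then
$$(5p+5)\alpha(G)\ge (3p+2)|G|-(2p+1)t-ps-(2p+2).$$
\end{theorem}

Equality holds for $K_4$ (with $t=1$ and $s=3$) and for the square of the $8$-cycle (with $t=s=4$). The inequality fails for $K_5$ (with $t=2$ and $s=4$), so planarity cannot be dropped.

Linear inequalities of this kind are a standard tool for bounding the independence number; see for instance Heckman and Thomas~\cite{heckman}. Our argument also borrows from three other sources. We use a potential function in the manner of Kostochka and Yancey~\cite{kosyan}. We study sets whose removal decreases the independence number, called destabilisers by Backelin~\cite{backelin}. Finally, the free sets defined below are a graph analogue of autarkies of propositional formulas~\cite{kullmann}, and Lemma~\ref{lemma-surplus} adapts the proof by Hall's theorem that a minimal unsatisfiable formula has more clauses than variables~\cite{ahlin}.

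The paper is organized as follows. Section~\ref{sec-prelim} introduces a rooted version of Theorem~\ref{thm-indec} that is suitable for induction. In Section~\ref{sec-pieces}, we split parts of a minimal counterexample into pieces and bound the cost of the edges incident with them. In Section~\ref{sec-regular}, we show that the counterexample is $4$-regular. We complete the proofs in Section~\ref{sec-main}.

\section{Preliminary results}\label{sec-prelim}

From now on, fix an integer $p\ge 2$ and let
$$\lambda=3p+2\qquad\text{and}\qquad\mu=5p+5.$$

A \emph{system} $H$ consists of a finite set $V$ of vertices and a multiset of subsets of $V$ of size two or three. These subsets are the \emph{members} of $H$, and we call them \emph{pairs} and \emph{triples}. Two distinct vertices are adjacent if some member contains both of them. Graph-theoretic terms, including planarity and indecomposability, refer to the resulting simple graph. For $X\subseteq V$, the members of the system $H[X]$ are the sets $e\cap X$ of size at least two, one for each member $e$ of $H$ that meets $X$ in at least two vertices. We write $\alpha(X)$ for the independence number of $H[X]$, and $X-x$ for $X\setminus\{x\}$.

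The \emph{cost} of a pair is $p$ and the cost of a triple is $2p+1$. Let $c(X)$ be the total cost of the members of $H[X]$. The \emph{potential} of $X$ is the integer
$$\varphi(X)=\lambda|X|-c(X)-\mu\alpha(X).$$
For $x\in X$, let $d_X(x)=c(X)-c(X-x)$, and let $d(x)=d_V(x)$. A member $e$ containing $x$ contributes $0$, $p$ or $p+1$ to $d_X(x)$, according to whether $|e\cap X|$ is $1$, $2$ or $3$. This gives the following.

\begin{observation}\label{obs-deg}
If $x\in X\subseteq Y$, then $d_X(x)\le d_Y(x)$, and the inequality is strict if $x$ has a neighbour in $Y\setminus X$. If $x$ has at least two neighbours in $X$, then $c(X)\ge 2p$. If it has at least three, then $d_X(x)\ge 2p+1$.
\end{observation}

For $X\subseteq Y\subseteq V$, the \emph{surplus} of $X$ in $Y$ is
$$\sigma_Y(X)=c(Y)-c(Y\setminus X)-\lambda|X|+\mu\alpha(X).$$
The next three identities follow by expanding the definitions.

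\begin{observation}\label{obs-surplus}
Let $X\subseteq Y\subseteq V$. Then
\begin{equation}\label{eq-pot}
\varphi(Y)=\lambda|Y\setminus X|-c(Y\setminus X)-\mu\bigl(\alpha(Y)-\alpha(X)\bigr)-\sigma_Y(X).
\end{equation}
If $X'\subseteq X$ and $\alpha(X)=\alpha(X')+\alpha(X\setminus X')$, then
\begin{equation}\label{eq-chain}
\sigma_Y(X)=\sigma_Y(X')+\sigma_{Y\setminus X'}(X\setminus X').
\end{equation}
If $y\in Y\setminus X$, then
\begin{equation}\label{eq-drop}
\sigma_Y(X)=\sigma_{Y-y}(X)+d_Y(y)-d_{Y\setminus X}(y).
\end{equation}
In particular, $\sigma_Y(X)$ does not decrease when $Y$ is enlarged.
\end{observation}

A set $X\subseteq Y$ is \emph{free in $Y$} if some maximum independent set of $H[X]$ has no neighbour in $Y\setminus X$. The empty set is free. Such an independent set can be added to any independent set in $Y\setminus X$, and thus we have the following.

\begin{observation}\label{obs-free}
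If $X$ is free in $Y$, then $\alpha(Y)=\alpha(X)+\alpha(Y\setminus X)$. If moreover $X'$ is free in $Y\setminus X$, then $X\cup X'$ is free in $Y$.
\end{observation}

A vertex $z$ is a \emph{root} of $H$ if no non-empty subset of $V-z$ is free in $V$. A system with a root is connected, since the vertex set of each component is free. By Observation~\ref{obs-free}, every vertex of an indecomposable system is a root. Hence, Theorem~\ref{thm-indec} is a special case of the following statement.

\begin{theorem}\label{thm-root}
If a planar system with vertex set $V$ has a root, then $\varphi(V)\le 2p+2$.
\end{theorem}

Suppose for a contradiction that Theorem~\ref{thm-root} is false. Until the end of its proof, $H$ is a counterexample with vertex set $V$, chosen with $|V|$ minimum and subject to that with $c(V)$ minimum. Thus $\varphi(V)\ge 2p+3$, and in particular $|V|\ge 2$.

\section{Pieces of a minimal counterexample}\label{sec-pieces}

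Let us say that a non-empty proper subset $W$ of $V$ is \emph{admissible} if $H[V\setminus W]$ is connected and no non-empty subset of $W$ is free in $V$. Consider the partitions of an admissible set $W$ into non-empty parts such that
\begin{itemize}
\item the independence numbers of the parts sum to $\alpha(W)$, and
\item $H[V\setminus S]$ is connected for every part $S$.
\end{itemize}
The partition with just one part has these properties. We fix such a partition with the largest number of parts, and call its parts the \emph{pieces} of $W$. Note that the independence number of any union of pieces is the sum of the independence numbers of these pieces.

The \emph{boundary} $\partial S$ of a piece $S$ is the set of its vertices that have a neighbour in $V\setminus S$. It is non-empty, since $H$ is connected.

\begin{lemma}\label{lemma-boundary}
Let $S$ be a piece of an admissible set. Every non-empty set that is free in $S$ contains $\partial S$. Consequently, $\varphi(S)\le 2p+2$.
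\end{lemma}
\begin{proof}
Let $X\neq\emptyset$ be free in $S$. Then $X$ intersects $\partial S$, as otherwise it would be free in $V$. Suppose that $S\setminus X$ intersects $\partial S$ as well. Let $K$ be the vertex set of a component of $H[X]$ that intersects $\partial S$. Let $C$ be the vertex set of the component of $H[V\setminus K]$ that contains $V\setminus S$, and put $S_1=S\setminus C$ and $S_2=S\cap C$. Both sets are non-empty, since $K\subseteq S_1$ and $\partial S\setminus X\subseteq S_2$.

The set $V\setminus S_1=C$ induces a connected system. So does $V\setminus S_2$, since $K$ has a neighbour in $V\setminus S$ and in every component of $H[V\setminus K]$. Each component of $H[X]$ or of $H[S\setminus X]$ lies entirely in $S_1$ or in $S_2$. Therefore,
$$\alpha(S)\le \alpha(S_1)+\alpha(S_2)\le\alpha(X)+\alpha(S\setminus X)=\alpha(S).$$
Replacing $S$ by $S_1$ and $S_2$ contradicts the choice of the partition. Hence $\partial S\subseteq X$.

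It follows that every vertex of $\partial S$ is a root of $H[S]$, and $\varphi(S)\le 2p+2$ by the minimality of $H$.
\end{proof}

Next, we show that in a piece with large potential, some maximum independent set avoids any prescribed small part of the boundary.

\begin{lemma}\label{lemma-block}
Let $S$ be a piece of an admissible set, with $|V\setminus S|\ge 2$. Let $B$ be a collection of members of $H$, each intersecting both $S$ and $V\setminus S$, and suppose that exactly $t$ of them have two vertices in $S$. If every maximum independent set of $H[S]$ intersects a member of $B$, then
$$\varphi(S)\le p(|B|-1)+t.$$
\end{lemma}
\begin{proof}
Let $H'$ be obtained from $H[S]$ by adding a new vertex $z$ and, for each $e\in B$, the member $(e\cap S)\cup\{z\}$. If $|e\cap S|=2$, this member replaces the pair $e\cap S$. The system $H'$ is planar, since its graph is a subgraph of the graph obtained from that of $H$ by contracting the connected set $V\setminus S$. Its cost is $c(S)+p|B|+t$, and by the assumption its independence number is $\alpha(S)$.

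We claim that $z$ is a root of $H'$. Otherwise, some non-empty set $X\subseteq S$ has a maximum independent set $J$ with no neighbour in $(S\setminus X)\cup\{z\}$. Then $X$ is free in $S$, and $\partial S\subseteq X$ by Lemma~\ref{lemma-boundary}. Hence, the union of $J$ with a maximum independent set of $H[S\setminus X]$ is a maximum independent set of $H[S]$ that intersects no member of $B$. This is a contradiction.

Since $H'$ has fewer vertices than $H$, its potential $\varphi(S)+\lambda-p|B|-t$ is at most $2p+2=\lambda-p$.
\end{proof}

We now combine independent sets from different pieces using Hall's theorem.

\begin{lemma}\label{lemma-surplus}
Let $W$ be an admissible set such that $|V\setminus S|\ge 2$ for each of its pieces $S$. Let $X$ be a non-empty union of pieces of $W$ and let $X\subseteq Y\subseteq V$. If no non-empty union of pieces contained in $X$ is free in $Y$, then $\sigma_Y(X)\ge p$.
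\end{lemma}
\begin{proof}
In this proof, we only consider the pieces contained in $X$. A \emph{conflict} is a member of $H[Y]$ that intersects $X$ and is not contained in a single piece. For a piece $S$, let $m(S)$ be the number of conflicts that intersect $S$, let $t(S)$ be the number of those with two vertices in $S$, and let
$$k(S)=\max\Bigl(0,\Bigl\lceil\frac{\varphi(S)-t(S)}{p}\Bigr\rceil\Bigr).$$
If $k(S)\ge 1$, then $\varphi(S)>p(k(S)-1)+t(S)$. Hence, Lemma~\ref{lemma-block} implies the following claim, which is trivial when $k(S)=0$.
\begin{itemize}
\item[($\star$)] \emph{Given at most $k(S)$ conflicts that intersect $S$, some maximum independent set of $H[S]$ is disjoint from all of them.}
\end{itemize}

For a union $U$ of pieces, let $m(U)$, $t(U)$ and $k(U)$ be the sums of the respective quantities over these pieces. Let $i(U)$ be the number of conflicts contained in $U$, and let $r(U)=m(U)-i(U)$. We claim that
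$$c(Y)-c(Y\setminus X)-\sum_{S\subseteq X}c(S)\ge p\,r(X)+t(X),$$
where the sum is over the pieces. Only conflicts contribute to either side. A pair contributes $p$ to both sides, and a triple with two vertices in one piece contributes $p+1$ to both sides. A triple with two vertices in $Y\setminus X$ contributes $p+1$ to the left side and $p$ to the right side. Any other triple contributes $2p+1$ to the left side and $2p$ to the right side. This proves the claim, and thus
$$\sigma_Y(X)\ge p\,r(X)+t(X)-\sum_{S\subseteq X}\varphi(S)\ge p\bigl(r(X)-k(X)\bigr).$$

Suppose that $\sigma_Y(X)<p$, so that $r(X)\le k(X)$. Let $U$ be an inclusion-wise minimal non-empty union of pieces with $r(U)\le k(U)$. For every non-empty union $Z\subseteq U$ of pieces, we have $r(U\setminus Z)\ge k(U\setminus Z)$. Subtracting this from the previous inequality gives
$$m(Z)-k(Z)\le i(U)-i(U\setminus Z).$$
The right side is the number of conflicts that are contained in $U$ and intersect $Z$. By Hall's theorem, we can assign the conflicts contained in $U$ to pieces they intersect, each to at most one piece, so that every piece $S\subseteq U$ receives at least $m(S)-k(S)$ of them.

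By ($\star$), each piece $S\subseteq U$ has a maximum independent set $J_S$ that is disjoint from all conflicts not assigned to $S$. Let $J$ be the union of these sets. No conflict is assigned to two pieces, so $J$ is independent, and $|J|=\alpha(U)$. A conflict with a vertex in $Y\setminus U$ is not assigned to any piece, so $J$ has no neighbour in $Y\setminus U$. Thus $U$ is free in $Y$, which is a contradiction.
\end{proof}

\section{Reduction to $4$-regular systems}\label{sec-regular}

We first show that the choice of the root does not matter.

\begin{lemma}\label{lemma-critical}
The system $H$ is indecomposable, and any two of its vertices lie in at most one common member. For any adjacent vertices $v$ and $w$, there exists a set of $\alpha(V)+1$ vertices containing $v$ and $w$ in which no other two vertices are adjacent.
\end{lemma}
\begin{proof}
Let $z$ be a root of $H$. Choose an inclusion-wise minimal set $Z\subseteq V$ containing $z$ such that $\alpha(V)=\alpha(Z)+\alpha(V\setminus Z)$; the set $V$ is a candidate. By the minimality of $Z$, the system $H[Z]$ is indecomposable, and in particular connected.

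Suppose that $W=V\setminus Z$ is non-empty; then it is admissible. If $Z=\{z\}$, then every maximum independent set of $H$ consists of $z$ and a maximum independent set of $H[W]$, and $W$ is free in $V$. Hence $|Z|\ge 2$, and Lemma~\ref{lemma-surplus} gives $\sigma_V(W)\ge p$. By (\ref{eq-pot}) and the minimality of $H$, we have $\varphi(V)=\varphi(Z)-\sigma_V(W)\le p+2$, a contradiction. Therefore $Z=V$, and $H$ is indecomposable.

Let $e$ be a member containing $v$ and $w$. Delete $e$ if it is a pair, and replace it by the pairs $\{v,y\}$ and $\{w,y\}$ if $e=\{v,w,y\}$. The resulting planar system $H'$ has smaller cost, and its graph is either unchanged or lacks just the edge $vw$. Suppose that the independence number does not increase. Then $H'$ is indecomposable, as a partition showing the contrary would show the same for $H$. Moreover, $H'$ has larger potential than $H$, contradicting the choice of $H$. Hence, the independence number increases, which implies both remaining claims.
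\end{proof}

In particular, $\alpha(V-w)=\alpha(V)$ for every vertex $w$, and thus
\begin{equation}\label{eq-delete}
\varphi(V)=\varphi(V-w)+\lambda-d(w).
\end{equation}

\begin{lemma}\label{lemma-delete}
Let $w$ be a vertex of $H$. Then $d(w)\le 3p+1$, and every non-empty set that is free in $V-w$ contains all neighbours of $w$. In particular, $H[V-w]$ is connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-critical}, the set $V-w$ is admissible. If it has at least two pieces, then Lemma~\ref{lemma-surplus} and (\ref{eq-pot}) give $\varphi(V)=\lambda-\sigma_V(V-w)\le 2p+2$, a contradiction. Hence $V-w$ is a single piece, whose boundary is the neighbourhood of $w$. Lemma~\ref{lemma-boundary} gives the claim about free sets, as well as $\varphi(V-w)\le 2p+2$. Now (\ref{eq-delete}) implies that $d(w)\le\lambda-1$.
\end{proof}

For a vertex $v$, let $W_v$ be the set of vertices distinct from $v$ and not adjacent to $v$.

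\begin{lemma}\label{lemma-nbhd}
For every vertex $v$, the set $W_v$ is admissible and $\alpha(W_v)=\alpha(V)-1$. Furthermore, the following claims hold for every neighbour $w$ of $v$.
\begin{itemize}
\item[(a)] Some maximum independent set of $H[W_v]$ contains no neighbour of $w$.
\item[(b)] If $Y=V$ or $Y=V-w$, then $\sigma_Y(X)\ge p$ for every non-empty union $X$ of pieces of $W_v$, and
$$\varphi(Y)=\lambda|Y\setminus W_v|-c(Y\setminus W_v)-\mu-\sigma_Y(W_v).$$
\end{itemize}
\end{lemma}
\begin{proof}
Removing $v$ and $w$ from the set given by Lemma~\ref{lemma-critical} leaves an independent subset of $W_v$ of size $\alpha(V)-1$ with no neighbour of $w$. Since $v$ can be added to any independent subset of $W_v$, we obtain $\alpha(W_v)=\alpha(V)-1$ and (a).

If $W_v$ is empty, then $\alpha(V)=1$ and the graph of $H$ is $K_2$, $K_3$ or $K_4$. In each case $H$ has at most one triple, so $c(V)$ is at least $p$, $2p+1$ or $5p+1$, and $\varphi(V)$ is at most $-1$, $2p$ or $2p+2$, respectively. This is a contradiction. Hence $W_v$ is non-empty, and it is admissible since $H$ is indecomposable.

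As $v\notin W_v$, Lemma~\ref{lemma-delete} shows that no non-empty subset of $W_v$ is free in $V-w$. Thus (b) follows from Lemma~\ref{lemma-surplus} and (\ref{eq-pot}).
\end{proof}

\begin{lemma}\label{lemma-regular}
Every vertex of $H$ lies either in two triples and no pair, or in one triple and two pairs. At least one vertex is of the latter kind.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lemma-nbhd}(b) and Observation~\ref{obs-deg}. If some vertex has exactly one neighbour, then $\varphi(V)\le 2\lambda-p-\mu-p<0$. If some vertex has exactly two neighbours, then $\varphi(V)\le 3\lambda-2p-\mu-p=p+1$. Hence, all vertices have at least three neighbours. Suppose that $v$ has exactly three, and let $w$ be one of them. Then $\varphi(V-w)\le 3\lambda-2p-\mu-p=p+1$ and $d(w)\ge 2p+1$, and (\ref{eq-delete}) gives $\varphi(V)\le 2p+2$. This is again a contradiction.

Therefore, every vertex $v$ has at least four neighbours. By Lemma~\ref{lemma-delete}, $d(v)\le 3p+1$. Since $p\ge 2$, this only leaves the two possibilities from the statement.

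Suppose that $H$ has no pairs. Let $F$ be the cubic graph whose vertices are the triples of $H$ and in which each vertex of $H$ is an edge joining the two triples that contain it. The graph of $H$ is the line graph of $F$. A bridge of $F$ would be a cutvertex of $H$, and thus $F$ is bridgeless by Lemma~\ref{lemma-delete}. By Petersen's theorem, $F$ has a perfect matching, which gives $\alpha(V)\ge |V|/3$. Since $c(V)=(2p+1)\cdot 2|V|/3$, we conclude that $\varphi(V)\le -|V|/3$, a contradiction.
\end{proof}

\section{Large independent sets}\label{sec-main}

It remains to exclude a vertex that lies in one triple and two pairs. We delete one of its neighbours and show that the potential of the rest is smaller than $2p+2$.

\begin{proof}[Proof of Theorem~\ref{thm-root}]
By Lemma~\ref{lemma-regular}, some vertex $v$ lies in a triple $\{v,x_1,x_2\}$ and in pairs $\{v,u\}$ and $\{v,w\}$, and we have $d(u)=d(w)=3p+1$. If there is an edge between $\{u,w\}$ and $\{x_1,x_2\}$, then choose the labels so that $u$ is adjacent to $x_1$. Let $W=W_v$ and $Y=V-w$, so that $Y\setminus W=\{v,x_1,x_2,u\}$. By (\ref{eq-delete}), we have $\varphi(Y)=\varphi(V)-1\ge 2p+2$. Thus Lemma~\ref{lemma-nbhd}(b) gives
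\begin{equation}\label{eq-upper}
\sigma_Y(W)\le 5p+1-c(Y\setminus W).
\end{equation}

We claim that $u$ is not adjacent to $x_2$. Otherwise $Y\setminus W$ is a clique, and it is free in $Y$, as shown by the independent set $\{v\}$. By Lemma~\ref{lemma-delete}, it contains all four neighbours of $w$, and $H$ contains $K_5$, contrary to planarity.

Consider any $i\in\{1,2\}$ such that $u$ is not adjacent to $x_{3-i}$. Let $A_i$ be an inclusion-wise maximal union of pieces of $W$ that is free in $Y-x_i$; it may be empty. Let $R_i=W\setminus A_i$ and $Y_i=(Y-x_i)\setminus A_i$. The set $R_i$ is non-empty, as otherwise we could add both $u$ and $x_{3-i}$ to a maximum independent set of $H[W]$, while $\alpha(W)=\alpha(V)-1$. By Observation~\ref{obs-free} and the maximality of $A_i$,
\begin{itemize}
\item[($\dagger$)] \emph{no non-empty union of pieces contained in $R_i$ is free in $Y_i$.}
\end{itemize}
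Hence, Lemma~\ref{lemma-surplus} gives $\sigma_{Y_i}(X)\ge p$ for every non-empty union $X\subseteq R_i$ of pieces. Let $\varepsilon_i=d_{Y\setminus A_i}(x_i)-d_{Y\setminus W}(x_i)$. By (\ref{eq-chain}) and (\ref{eq-drop}),
\begin{equation}\label{eq-lower}
\sigma_Y(W)=\sigma_Y(A_i)+\sigma_{Y_i}(R_i)+\varepsilon_i\ge \sigma_Y(A_i)+p+\varepsilon_i.
\end{equation}
By Observation~\ref{obs-deg}, we have $\varepsilon_i\ge 0$, and the inequality is strict if $x_i$ has a neighbour in $R_i$. By Lemma~\ref{lemma-nbhd}(b), we have $\sigma_Y(A_i)\ge p$ unless $A_i$ is empty, in which case $\sigma_Y(A_i)=0$.

\medskip
Suppose first that $u$ is adjacent to $x_1$. Then $c(Y\setminus W)=4p+1$, and (\ref{eq-upper}) gives $\sigma_Y(W)\le p$. By (\ref{eq-lower}), we have $A_1=\emptyset$ and $\varepsilon_1=0$. Therefore $x_1$ has no neighbour in $W$, and its four neighbours are $v$, $x_2$, $u$ and $w$.

Let $X$ be the vertex set of a component of $H[W]$. We claim that each of $x_2$, $u$ and $w$ has a neighbour in $X$. Otherwise, all neighbours of $X$ outside of $X$ belong to $\{y,y'\}$ for some two neighbours $y$ and $y'$ of $v$. By Lemma~\ref{lemma-nbhd}(a), some maximum independent set of $H[X]$ contains no neighbour of $y'$. Thus $X$ is free in $V-y$, contradicting Lemma~\ref{lemma-delete} since $v\notin X$. This proves the claim. Contracting $X$ now gives a $K_{3,3}$ with parts $\{v,x_1,X\}$ and $\{x_2,u,w\}$, contrary to planarity.

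\medskip
Hence, there is no edge between $\{u,w\}$ and $\{x_1,x_2\}$, and both $A_1$ and $A_2$ are defined. We have $c(Y\setminus W)=3p+1$, and (\ref{eq-upper}) gives $\sigma_Y(W)\le 2p$. Let $i\in\{1,2\}$. Note that $d_Y(x_i)=d(x_i)\ge 2p+2$ and $d_{Y\setminus W}(x_i)=p+1$. If $A_i$ were empty, we would have $\varepsilon_i\ge p+1$, contradicting (\ref{eq-lower}). So $A_i$ is non-empty, and (\ref{eq-lower}) implies that
\begin{equation}\label{eq-tight}
\sigma_Y(A_i)=p\qquad\text{and}\qquad\text{$x_i$ has no neighbour in $R_i$.}
\end{equation}
In particular, $d_{V\setminus A_i}(x_i)=p+1$. We evaluate $\sigma_V(A_i)$ using (\ref{eq-drop}) in two ways. Deleting $x_i$ and applying Lemma~\ref{lemma-nbhd}(b), we get
$$\sigma_V(A_i)=\sigma_{V-x_i}(A_i)+d(x_i)-(p+1)\ge 2p+1.$$
Deleting $w$ and applying (\ref{eq-tight}), we get
$$\sigma_V(A_i)=p+(3p+1)-d_{V\setminus A_i}(w).$$
It follows that $d_{V\setminus A_i}(w)\le 2p$. By Observation~\ref{obs-deg}, the vertex $w$ has at most two neighbours outside of $A_i$, one of which is $v$. Thus $A_i$ contains at least two of the three neighbours of $w$ distinct from $v$. This holds for both values of $i$, and so the set $I=A_1\cap A_2$ is non-empty.

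Both $I$ and $A_2\setminus A_1$ are unions of pieces. Suppose that the latter is non-empty. It is contained in $R_1$, and $Y_1\subseteq Y\setminus I$. Hence, Observation~\ref{obs-surplus} and Lemma~\ref{lemma-nbhd}(b) give
$$\sigma_Y(A_2)=\sigma_Y(I)+\sigma_{Y\setminus I}(A_2\setminus A_1)\ge p+\sigma_{Y_1}(A_2\setminus A_1)\ge 2p,$$
contradicting (\ref{eq-tight}). Therefore $A_2\subseteq A_1$, and by (\ref{eq-tight}), the vertex $x_2$ has no neighbour in $R_1$. Consequently, the only vertex of $Y_1\setminus R_1=\{v,x_2,u\}$ that can have a neighbour in $R_1$ is $u$. By Lemma~\ref{lemma-nbhd}(a), some maximum independent set of $H[W]$ contains no neighbour of $u$. Since $\alpha(W)=\alpha(A_1)+\alpha(R_1)$, its intersection with $R_1$ is a maximum independent set of $H[R_1]$. Thus $R_1$ is free in $Y_1$, which contradicts ($\dagger$) and finishes the proof.
\end{proof}

As noted in Section~\ref{sec-prelim}, this proves Theorem~\ref{thm-indec}. The main result now follows from Euler's formula.

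\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $p=2$, $3$ or $4$ in the case (a), (b) or (c), respectively. Then $G$ has no adjacent triangles and no cycle of length $j$ with $4\le j\le p+1$. Let $n=|G|$. We prove by induction on $n$ that $(5p+5)\alpha(G)>2pn$, which is the required bound in each case. This is clear if $n\le 3$, since $p\le 4$. Hence, assume that $n\ge 4$. The assumptions are inherited by induced subgraphs, so we can also assume that $G$ is indecomposable.

In particular, $G$ is connected. Suppose that it has a cutvertex $x$, and split $V(G)-x$ into non-empty sets $X_1$ and $X_2$ with no edges between them. If $\alpha(X_1\cup\{x\})=\alpha(X_1)$, then $\alpha(G)=\alpha(X_1\cup\{x\})+\alpha(X_2)$, which is a contradiction, and the same applies with $X_1$ and $X_2$ exchanged. Hence, for $i\in\{1,2\}$, some maximum independent set of $G[X_i]$ contains no neighbour of $x$. But then $\alpha(G)=\alpha(X_1)+\alpha(X_2)+1=\alpha(X_1\cup\{x\})+\alpha(X_2)$, again a contradiction. Therefore, $G$ is $2$-connected.

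Let $m$ be the number of edges of $G$ and let $t$ be the number of its triangles. In a plane drawing of $G$, each of the $m-n+2$ faces is bounded by a cycle. At most $t$ faces have length three, and all others have length at least $p+2$. Thus $2m\ge (p+2)(m-n+2)-(p-1)t$. The triangles are edge-disjoint, so together with $s=m-3t$ further edges they cover $E(G)$, and
$$(2p+1)t+ps=pm-(p-1)t\le (p+2)(n-2).$$
By Theorem~\ref{thm-indec},
$$(5p+5)\alpha(G)\ge (3p+2)n-(p+2)(n-2)-(2p+2)=2pn+2,$$
as required.
\end{proof}

\end{document}
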